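\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\I}{\mathcal I}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fs}{f_{\mathrm{sky}}}
\newcommand{\pf}{\noindent{\bf Proof} }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\title{Spin Spectra on the Masked Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spin wavelets were introduced in order to study polarization spectra when part of the sphere is not observed. We determine how much can be learned in this situation, by any method. For an isotropic Gaussian field, whose spectrum need not be smooth, the Fisher information matrix of the masked sphere is, up to a compact operator, the average of the information matrices of its masked great circles. When every angular distance occurs between observed points, we deduce the exact high-frequency minimax risk for the magnetic spectrum, at all bandwidths from a single multipole upwards, in the presence of an arbitrary electric part. For slowly varying spectra, this condition on the mask is necessary and sufficient for a single multipole to be estimable at the full-sky rate. For wide bands we prove that the information is proportional to the observed area. Our hypothesis on the spectrum is a non-quasianalyticity condition, and we show that it is sharp.
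\end{abstract}

\section{Introduction}

The analysis of the Cosmic Microwave Background (CMB) has to reconcile two facts. Physical models predict the angular power spectrum, which is defined through spherical harmonics and so involves the whole sphere. The data cover only part of the sphere, because the Galactic plane and bright sources must be masked. The conflict is sharpest for polarization. This is a spin $2$ field, the sum of an electric and a magnetic part, and it is in the magnetic part that one looks for primordial gravitational waves. That part is by far the smaller of the two, and the harmonic expansion of masked data mixes it with the electric one.

Geller and Marinucci \cite{GM} constructed spin wavelets with this problem in view. They proved localization and asymptotic uncorrelation, and a central limit theorem for a quadratic statistic which estimates the power in a band of multipoles. The scalar theory is due to \cite{BKMP}. Later work has treated masks and noise \cite{GLM,FG}, the separation of the two parts \cite{GM2}, parametric models \cite{DLM} and narrower bands \cite{DMT}.

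These are results on particular wavelet statistics. They leave open what the mask really costs. Can individual multipoles still be recovered? What is the smallest variance that any estimator can have? Does the leakage of a large electric part add to it?

Cosmologists have working answers. Variances of band powers are divided by the observed fraction of the sky \cite{SSW,Knox}. Unbiased quadratic estimators are in routine use \cite{Teg,Sz,Hiv}, and they can be made insensitive to the electric part \cite{LCT,Bunn,SZ}. It is understood that unbiased recovery of single multipoles requires all angular separations to be present in the data \cite{MCH}, and approximations and simulations indicate that the usual estimators are nearly optimal at high multipoles \cite{Ef}. To our knowledge, however, the optimal high-frequency risk on a masked sphere has not been determined rigorously, even for scalar fields with a power-law spectrum.

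Our purpose is to answer the three questions for a wide class of spectra. The answers come from one geometric fact: at high frequency, a masked sphere carries the same information as a family of independent stationary processes, one on each great circle, each seen through its own section of the mask. The next section describes the results in detail.

\section{Plan of the Paper and Significance of the Results}

Area on $S^2$, length on the circle $\TT$ and Haar measure on $SO(3)$ all have total mass one. We write $P_l$ for the projection onto the spherical harmonics of degree $l$, and $n_l=2l+1$ for its rank. A sequence $(C_l)$ is identified with the operator $\sum C_lP_l$, and an operator with its kernel. Thus $P_l(x,y)=n_l\mathcal L_l(x\cdot y)$, where $\mathcal L_l$ is the Legendre polynomial.

The observed set $\Omega$ is a {\em region}: a nonempty open set lying on one side of its boundary, which consists of finitely many disjoint, piecewise smooth Jordan curves. For $g\in SO(3)$ let
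\[
\gamma_g(t)=g(\cos t,\sin t,0),\qquad \Omega_g=\{t\in\TT:\gamma_g(t)\in\Omega\},
\]
and put
\begin{equation}\label{A}
A(\theta)=\int_{SO(3)}1_\Omega(\gamma_g(0))\,1_\Omega(\gamma_g(\theta))\,dg .
\end{equation}
This is the probability that a random pair of points at distance $\theta$ is observed. In particular $A(0)=\fs$, the area of $\Omega$. Since $\Omega$ is open, $A(\theta)>0$ exactly when two points of $\Omega$ are at distance $\theta$. We write $A>0$ if this holds for all $\theta\in[0,\pi]$.

A positive sequence $C$ of at most polynomial growth is called {\em moderate} if
\begin{equation}\label{mod}
C_l\le W(|l-j|)\,C_j\qquad(l,j\ge0)
\end{equation}
for a nondecreasing $W\ge1$ which satisfies $W(j+k)\le W(j)W(k)$ and
\begin{equation}\label{nqa}
\sum_{k\ge1}k^{-2}\log W(k)<\infty .
\end{equation}
Examples are $C_l=G_l(1+l)^{-\alpha}\exp(-\kappa l^a)$, where $\kappa\ge0$, $0\le a<1$, and $G$ is {\em any} sequence bounded away from $0$ and $\infty$. Sums of moderate spectra are moderate, so isotropic noise can be included. A moderate spectrum is called {\em flat} if $C_{l+1}/C_l\to1$.

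In section 3 we consider a field $F=F_E+iF_B$ of spin $s\ge0$, whose magnetic part $F_B$ is isotropic Gaussian with spectrum $C$. (For $s=0$ this is the scalar problem. The electric part is treated by replacing $F$ with $iF$.) We define two Fisher information matrices $\I^-$ and $\I^+$ for the parameters $\sqrt{n_l/2}\,\log C_l$. On the full sphere both are the identity. The information $\I^-$ is available whatever $F_E$ may be, while $\I^+$ cannot be exceeded even if $F_E$ is known to vanish.

In section 4 we show that, if $A>0$, these matrices are bounded below. As a consequence, any spectrum which can be told from $C$ with certainty on the full sphere can be told from it with certainty on $\Omega$.

Section 5 contains the main structural result. Let $e_k(t)=e^{ikt}$, and define $De_k=C_{|k|}e_k$. Let $\Pi_g$ be the orthogonal projection of $L^2(\TT)$ onto the closure of $D^{1/2}C_c^\infty(\Omega_g)$, and put
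\begin{equation}\label{J}
J_{lj}=\int_{SO(3)}|\langle\Pi_ge_l,e_j\rangle|^2\,dg\qquad(l,j\ge0).
\end{equation}
The integrand is the Fisher information of a complex stationary Gaussian process on the circle, with spectrum $D$, observed on $\Omega_g$. For a continuous function $a$ on $\TT$, let $T_a=(\hat a(l-j))_{l,j\ge0}$ be its Toeplitz matrix.

\medskip
\noindent{\bf Theorem \ref{crofton}} {\em For every region and every moderate spectrum, $\I^--J$ and $\I^+-J$ are compact operators on $\ell^2$. If the spectrum is flat, $J-T_A$ is compact as well.}
\medskip

Compact errors disappear at high frequency. So the theorem computes the information for all high-frequency perturbations of the spectrum at once, and it shows that the electric part costs nothing to leading order.

In section 6 we prove the sky fraction law. For every region and every moderate spectrum, the information on the amplitude of a band of growing width is $\fs+o(1)$ times its full-sky value.

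In section 7 we turn to estimation. Now $C$ is only a known upper bound. We let $\mathfrak F$ be the class of fields for which $F_B$ is centred, isotropic and Gaussian, with any spectrum $0\le C'\le C$, while $F_E$ is arbitrary: it may be non-Gaussian, anisotropic, of any size, and dependent on $F_B$. For a finitely supported real sequence $w$, put
\begin{equation}\label{risk}
\vartheta_w=\sum_lw_l\frac{C_l'}{C_l},\qquad
R(w)=\inf_{\hat\vartheta}\sup_{\mathfrak F}E(\hat\vartheta-\vartheta_w)^2,\qquad
v_l=w_l\sqrt{2/n_l},
\end{equation}
the infimum being over all measurable functions of the restriction of $F$ to $\Omega$. On the full sphere, $R(w)\sim\|v\|^2$ at high frequency. We prove that, if $A>0$, then
\[
R(w)\sim\langle J^{-1}v,v\rangle ,
\]
uniformly over all $w$ supported at high frequency. For flat spectra this is explicit. Write $R_l$ for the risk of estimating the single ratio $C_l'/C_l$. Then, for {\em every} region,
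\begin{equation}\label{single}
\lim_{l\to\infty}\frac{2l+1}{2}\,R_l=\frac1\pi\int_0^\pi\frac{d\theta}{A(\theta)},
\end{equation}
and the limit is finite if and only if $A>0$. We also show that, for flat spectra, a classical explicit estimator attains the bound.

Finally, in section 8, we show that the hypotheses are needed. If an interval of distances is missing from $\Omega$, no uniformly consistent estimator of a single multipole exists. If (\ref{nqa}) is dropped, the mask may cost nothing at all.

Let us illustrate the significance of these results. Suppose that the latitudes in $[-b,b]$ are masked. The observed distances are then $[0,\pi-2b)\cup(2b,\pi]$. For $b<\pi/4$, single multipoles of the magnetic spectrum can be estimated at the full-sky rate. For $b>\pi/4$ they cannot be estimated consistently, although wide bands still retain the fraction $\fs$ of their information. Any region covering more than half of the sphere has $A\ge2\fs-1>0$. Since $A\le\fs$, and $A$ is not constant when there is a mask, the constant in (\ref{single}) is strictly larger than $1/\fs$. We do not determine the rate in borderline cases such as $b=\pi/4$, and we do not treat anisotropic noise or a non-Gaussian magnetic part.

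Several of our tools are borrowed. The passage from spin to scalar fields is the device used in \cite{GM} to prove localization, and the field $X^-$ below is the pure magnetic field of \cite{SZ}. The estimators are versions of those in \cite{Teg} and \cite{Sz}. Averaging over great circles is familiar from the spectral theory of the sphere \cite{Wei,Wid}, and our limiting profiles follow the method of limit operators \cite{RRS}. The cutoffs are those of Ingham \cite{Ing}, and section 6 is close in spirit to Landau's density theorem \cite{Lan}. For Euclidean relatives of Corollary \ref{sing}, see \cite{SY}.

\section{Spin Fields and Fisher Information}

Let $Y_{lm}$ be a real orthonormal basis of spherical harmonics, and let $b_{ls}^2=(l+s)!/(l-s)!$. We recall the following facts about the spin raising and lowering differential operators $\eth$ and $\bar\eth$ (\cite{NP}; \cite[section 4]{GM}). The sections ${}_sY_{lm}=b_{ls}^{-1}\eth^sY_{lm}$, $l\ge s$, form an orthonormal basis of the spin $s$ functions. They satisfy $(-\bar\eth)^s{}_sY_{lm}=b_{ls}Y_{lm}$, and $\eth^sY_{lm}=0$ for $l<s$.

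A spin $s$ distribution has a unique decomposition
\[
F=F_E+iF_B,\qquad F_E=\sum a^E_{lm}\,{}_sY_{lm},\qquad F_B=\sum a^B_{lm}\,{}_sY_{lm},
\]
with real coefficients. We say that $F_B$ is isotropic Gaussian with spectrum $C$ if the $a^B_{lm}$ are independent $N(0,C_l)$ variables. To observe a field on $\Omega$ is to know its pairings with smooth test sections compactly supported in $\Omega$.

Define real scalar fields $X^-=\sum b_{ls}a^B_{lm}Y_{lm}$ and $X^+=\sum b_{ls}^{-1}a^B_{lm}Y_{lm}$. Then
\begin{equation}\label{sandwich}
X^-=\operatorname{Im}\,(-\bar\eth)^sF,\qquad F=F_E+i\,\eth^sX^+ .
\end{equation}
Both identities are local. So $X^-$ on $\Omega$ can be computed from $F$ on $\Omega$, and $F$ on $\Omega$ can be computed from $F_E$ and from $X^+$ on $\Omega$.

When convenient, we add to $X^\pm$ independent standard Gaussian terms of degree $l<s$. This does not affect the second identity, and in the first it is a randomization which the observer can perform. The spectra of $X^\pm$ are then $C^\pm_l=b_{ls}^{\mp2}C_l$ for $l\ge s$, and $C_l^\pm=1$ for $l<s$. They are moderate if $C$ is, and flat if $C$ is.

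Now let $X$ be any isotropic Gaussian scalar field, with moderate spectrum $C$. Let $\Pi$ be the orthogonal projection of $L^2(S^2)$ onto the closure of $C^{1/2}C_c^\infty(\Omega)$, and put
\begin{equation}\label{I}
\I_{lj}=\frac{\tr(\Pi P_l\Pi P_j)}{\sqrt{n_ln_j}},\qquad H_x=\sum_l\frac{x_l}{\sqrt{n_l}}P_l\quad(x\in\ell^2).
\end{equation}
For real $x$ we have $\|H_x\|_{\HS}=\|x\|$ and $\langle\I x,x\rangle=\|\Pi H_x\Pi\|_{\HS}^2$, so that $0\le\I\le1$.

\begin{lemma}\label{fisher}
Let $x$ be real and finitely supported, and let $h_l=x_l\sqrt{2/n_l}$. Suppose that $X$ has spectrum $C(1+\epsilon h)$, where $|\epsilon|\,\|h\|_\infty<1$, and is observed on $\Omega$. The Fisher information for $\epsilon$ is at most $(1-|\epsilon|\,\|h\|_\infty)^{-2}\langle\I x,x\rangle$, with equality at $\epsilon=0$.
\end{lemma}
\pf Index the observation $\langle X,\varphi\rangle$ by the vector $C^{1/2}\varphi$. This gives a Gaussian process on the range of $\Pi$, with covariance $1+\epsilon\Pi h\Pi$. The operator $\Pi h\Pi$ has finite rank; let $\mu_i$ be its nonzero eigenvalues. The data consist of independent $N(0,1+\epsilon\mu_i)$ variables, together with an independent part whose law does not involve $\epsilon$. The information is therefore $\frac12\sum\mu_i^2(1+\epsilon\mu_i)^{-2}$. Finally $|\mu_i|\le\|h\|_\infty$ and $\frac12\sum\mu_i^2=\langle\I x,x\rangle$.\done

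We write $\I^\pm$ for the matrices (\ref{I}) associated with $C^\pm$. Suppose that $F_E$ is independent of $F_B$ and has a fixed law. Then (\ref{sandwich}) shows that the information carried by $F$ on $\Omega$ lies between $\I^-$ and $\I^+$.

We also record some geometry. By Sard's theorem, for almost every $g$ the circle $\gamma_g$ meets $\partial\Omega$ only at finitely many smooth points, and transversally. We call such a $g$ {\em regular}. By Crofton's formula the number of crossings is integrable in $g$. Invariance of Haar measure gives $A(\theta)=\int|\Omega_g\cap(\Omega_g-\theta)|\,dg$. Hence $A$ is even and Lipschitz, and
\begin{equation}\label{Ahat}
\hat A(k)=\int|\widehat{1_{\Omega_g}}(k)|^2\,dg .
\end{equation}

\section{Cutoffs and Zonal Kernels}

After multiplying $W$ by a constant and a power of $1+k$, we may assume that (\ref{mod}) holds for $C$ and $C^\pm$ with the same $W$, and that $W(k)\ge1+k$.

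Call a function on $S^2$ or $\TT$ {\em admissible} if it can be written as $\sum_p\chi_p$, where $\chi_p$ is a spherical or trigonometric polynomial of degree at most $p$, and $\|\chi_p\|_\infty=O(W(p)^{-N})$ for every $N$. On $\TT$ this means that $\hat\chi(k)=O(W(|k|)^{-N})$ for every $N$.

Admissible functions are smooth, and form an algebra. If $\chi$ is admissible on $S^2$, then $\chi_g=\chi\circ\gamma_g$ is admissible on $\TT$, uniformly in $g$. If $a$ is even and admissible on $\TT$, then $y\mapsto a(d(x,y))$ is admissible on $S^2$, because $\cos(k\,d(x,y))$ is a polynomial of degree $|k|$ in $y$. Functions will also denote the corresponding multiplication operators.

\begin{lemma}\label{cut}
(a) If $K$ is a compact subset of an open set $O$ in $S^2$ or $\TT$, there is an admissible $\chi$ with $0\le\chi\le1$, equal to $1$ on $K$ and supported in $O$.\\
(b) If $\chi$ is admissible, $C$ satisfies (\ref{mod}) and $|r|\le1$, then $C^r\chi C^{-r}$ is bounded on $L^2(S^2)$. If $C$ is flat, $C^r\chi C^{-r}-\chi$ is compact. The bound also holds on $\TT$, for sequences satisfying (\ref{mod}) on $\ZZ$, and it is uniform in $g$ for the functions $\chi_g$.\\
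(c) If $a$ is admissible on $\TT$ and has no zeros, then $1/a$ is admissible.
\end{lemma}
\pf (a) We have $|\mathcal L_l(\cos\theta)|\le(l\sin\theta)^{-1/2}$ \cite[Theorem 7.3.3]{Sze}. So averaging over caps of radius $r\le1$ multiplies the harmonics of degree $l$ by a number of modulus at most $\min(1,B(lr)^{-1/2})$, for an absolute constant $B$.

By (\ref{nqa}) we can choose $m(k)\uparrow\infty$ so that $N(k)=\lfloor m(k)\log W(k)\rfloor$ satisfies $\sum N(k)k^{-2}<\infty$. Let $k_j$ be the least $k\ge1$ with $N(k)\ge j$. Then
\[
\sum_{j\ge1}\frac1{k_j}=\sum_{k\ge1}\frac{N(k)}{k(k+1)}<\infty .
\]
Compose the cap averages of radii $r_j=(eB)^2/k_j$, $j\ge j_0$. We obtain convolution with a probability measure, supported in a cap which is as small as we like if $j_0$ is large. Every factor with $j\le N(l)$ contributes at most $1/e$ in degree $l$, so the multiplier is at most $e^{j_0-N(l)}$. Applying this convolution to the indicator of a small neighbourhood of $K$ gives $\chi$. For $\TT$, restrict to a great circle.

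(b) If $\chi$ is a polynomial of degree at most $p$, then $P_j\chi P_l=0$ for $|j-l|>p$. Splitting the operator into $2p+1$ block diagonals, we find
\[
\|C^r\chi C^{-r}\|\le(2p+1)W(p)\|\chi\|_\infty .
\]
If $C$ is flat, the blocks of $C^r\chi C^{-r}-\chi$ tend to zero, so this operator is compact. For general $\chi$, sum over $p$. The proof on $\TT$ is the same.

(c) Since $\log W$ is subadditive, $k^{-1}\log W(k)$ converges, and by (\ref{nqa}) the limit is $0$. So the characters of the Banach algebra $\{a:\sum|\hat a(k)|W(|k|)^N<\infty\}$ are the evaluations at points of $\TT$, and Gelfand's theorem shows that $1/a$ belongs to it \cite{GRS}. This holds for every $N$.\done

For a kernel $\Psi$ on $S^2\times S^2$, let $\Psi^\natural(x,y)=\int\Psi(gx,gy)\,dg$. The map $\Psi\mapsto\Psi^\natural$ is the orthogonal projection of the Hilbert--Schmidt operators onto the zonal ones, and it commutes with $\Psi\mapsto C^{1/2}\Psi C^{1/2}$.

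Suppose that $A>0$. For a real function $\chi$, define $A_\chi$ by (\ref{A}), with $\chi$ in place of $1_\Omega$. Choose an admissible $\chi$ with $0\le\chi\le1$, compactly supported in $\Omega$, and so close to $1_\Omega$ in $L^1$ that $A_\chi>0$. For a smooth zonal kernel $K$, put
\begin{equation}\label{PsiK}
\Psi_K(x,y)=\frac{\chi(x)\chi(y)K(x,y)}{A_\chi(d(x,y))}.
\end{equation}

\begin{proposition}\label{lower}
Suppose that $A>0$ and that $C$ is moderate. There is a constant $M$ such that:\\
(a) $\Psi_K\in C_c^\infty(\Omega\times\Omega)$, $\Psi_K^\natural=K$, and $\|C^{1/2}\Psi_KC^{1/2}\|_{\HS}\le M\|CK\|_{\HS}$;\\
(b) $\I\ge M^{-2}$ and $J\ge M^{-2}$.
\end{proposition}
\pf (a) Since $\hat A_\chi(k)=\int|\hat\chi_g(k)|^2dg$, the function $A_\chi$ is even and admissible. So is $1/A_\chi$, and the first two assertions follow. Let $Z$ be the zonal operator with kernel $K/A_\chi$. Then
\begin{equation}\label{factor}
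C^{1/2}\Psi_KC^{1/2}=(C^{1/2}\chi C^{-1/2})\,(CZ)\,(C^{-1/2}\chi C^{1/2}).
\end{equation}
The outer factors are bounded. The Hilbert--Schmidt norm of a zonal operator is the $L^2$ norm of its kernel as a function of $y$, for any fixed $x$. As a function of $y$, the kernel of $CZ$ is obtained by applying $CA_\chi^{-1}C^{-1}$ to the kernel of $CK$. Lemma \ref{cut}(b) now gives the bound.

(b) Let $x$ be real and finitely supported. Take $K=C^{-1}H_x$ and $Q=C^{1/2}\Psi_KC^{1/2}$. Then $Q=\Pi Q\Pi$ and $Q^\natural=H_x$, so
\[
\|x\|^2=\langle H_x,Q\rangle_{\HS}=\langle\Pi H_x\Pi,Q\rangle_{\HS}\le M\|x\|\,\langle\I x,x\rangle^{1/2}.
\]
On the circle, let $H$ be the diagonal operator with entries $x_l$ for $l\ge0$ and $0$ for $l<0$. Then $\langle Jx,x\rangle=\int\|\Pi_gH\Pi_g\|^2_{\HS}\,dg$. Let $K(t-t')$ be the kernel of $D^{-1}H$, and put
\[
\Psi_g(t,t')=\frac{\chi_g(t)\chi_g(t')K(t-t')}{A_\chi(t-t')},\qquad Q_g=D^{1/2}\Psi_gD^{1/2}.
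\]
Then $Q_g=\Pi_gQ_g\Pi_g$ and $\int Q_g\,dg=H$. As in (a), $\|Q_g\|_{\HS}\le M\|x\|$, after enlarging $M$. Hence $\|x\|^2=\int\langle\Pi_gH\Pi_g,Q_g\rangle_{\HS}\,dg\le M\|x\|\langle Jx,x\rangle^{1/2}$.\done

\begin{corollary}\label{sing}
Suppose that $A>0$, that $C$ is moderate, and that $C'$ is any positive spectrum of at most polynomial growth. If
\[
\sum_{l\ge s}n_l(C_l'/C_l-1)^2=\infty,
\]
then there is a test, based on $F$ on $\Omega$, which decides almost surely between the magnetic spectra $C$ and $C'$, whatever $F_E$ may be. If the sum is finite, the two laws of $F_B$ are equivalent on the whole sphere.
\end{corollary}
\pf The last assertion is Kakutani's theorem. For the first, (\ref{sandwich}) reduces us to a scalar field. Suppose that its two laws on $\Omega$ are not singular. By the Feldman--H\'ajek theorem \cite{Bog} they are equivalent, and there is a Hilbert--Schmidt operator $B$ such that
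\[
\langle C'-C,\Psi\rangle=\langle B,C^{1/2}\Psi C^{1/2}\rangle_{\HS}
\]
for $\Psi=\varphi\otimes\varphi'$ with $\varphi,\varphi'\in C_c^\infty(\Omega)$. By continuity this holds for all $\Psi\in C_c^\infty(\Omega\times\Omega)$. Put $h=C'/C-1$, and take $\Psi=\Psi_K$ with $K=\sum_{l\le N}h_lC_l^{-1}P_l$. The left side is $\sum_{l\le N}n_lh_l^2$, and Proposition \ref{lower}(a) shows that this is at most $M^2\|B\|^2_{\HS}$. So the sum converges.\done

\section{Reduction to Great Circles}

By (\ref{mod}), every sequence of multipoles $l\to\infty$ has a subsequence along which
\begin{equation}\label{profile}
C_{l+k}/C_l\to c_k\qquad\text{for every }k\in\ZZ .
\end{equation}
We call $c$ a {\em profile}. It satisfies $c_0=1$ and $c_k\le W(|k-j|)c_j$, and we regard it as a Fourier multiplier on $\TT$. The spectra $C$, $C^+$ and $C^-$ have the same profile along the same subsequence. For a flat spectrum the only profile is $c\equiv1$.

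Fix a profile $c$ and a regular $g$. Put $O=\Omega_g$ and $O'=\TT\setminus\overline O$, so that $\gamma_g(O')$ is disjoint from $\overline\Omega$. Let $\mathcal E_+$ be the closure in $L^2(\TT)$ of the vectors $c^{1/2}a$, with $a$ admissible and supported in $O$. Let $\mathcal E_-$ be the closure of the vectors $c^{-1/2}a$, with $a$ admissible and supported in $O'$. Write $\Pi_g^c$ for the projection onto $\mathcal E_+$.

\begin{lemma}\label{split}
$L^2(\TT)$ is the orthogonal sum of $\mathcal E_+$ and $\mathcal E_-$.
\end{lemma}
\pf The spaces are orthogonal because $O$ and $O'$ are disjoint. Say $y\perp\mathcal E_+$. The formal Fourier series $p=c^{1/2}y$ lies in the Hilbert space $\mathcal H$ with norm $\|c^{-1/2}p\|_2$, and it annihilates the admissible functions supported in $O$. We must approximate $p$ in $\mathcal H$ by admissible functions supported in $O'$.

Take a finite admissible partition of unity $(\psi_i)$ such that each $\psi_i$ is supported in a closed arc containing at most one endpoint of $O$. By Lemma \ref{cut}(b), $\psi_ip\in\mathcal H$, and it suffices to approximate each $\psi_ip$.

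Let $\rho\ge0$ be admissible, with integral one, and supported in $(0,\delta)$ or in $(-\delta,0)$. Then $\rho*(\psi_ip)$ is admissible, and it tends to $\psi_ip$ in $\mathcal H$ as $\delta\to0$, by dominated convergence. Its value at $t$ is the pairing of $p$ with $\psi_i\,\rho(t-\cdot)$. It is therefore supported in
\[
(\supp\psi_i\setminus O)+\supp\rho .
\]
The first set lies in one closed complementary arc of $O$ and contains at most one of its endpoints. We choose the side of $\supp\rho$ which moves that endpoint into $O'$. For small $\delta$ the sum is then contained in $O'$.\done

The link with the sphere is provided by the harmonics concentrated along $\gamma_g$. Define $u_{l,g}(gx)=\kappa_l(x_1+ix_2)^l$, where $\kappa_l>0$ makes the $L^2$ norm one. Let $U_l:L^2(\TT)\to L^2(S^2)$ be the contraction with $U_le_k=u_{l+k,g}$ for $k\ge-l$, and $U_le_k=0$ otherwise.

\begin{lemma}\label{beams}
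Let $g$ be regular. Along a subsequence satisfying (\ref{profile}),
\[
\|\Pi u_{l,g}-U_l\Pi_g^ce_0\|\to0\qquad\text{and}\qquad\|\Pi_ge_l-e_l\,\Pi_g^ce_0\|\to0 .
\]
\end{lemma}
\pf We may rotate so that $g$ is the identity; we write $u_l$ for $u_{l,g}$. We claim that, for every admissible $\chi$ on $S^2$ and every $k$,
\begin{equation}\label{inter}
(C/C_l)^{\pm1/2}(\chi u_{l+k})-U_l\,c^{\pm1/2}(\chi_ge_k)\to0 .
\end{equation}

The measures $|u_l|^2dx$ concentrate on the equator. Hence $\|x_3u_l\|\to0$ and $\kappa_l/\kappa_{l+1}=\|(x_1+ix_2)u_l\|\to1$. Moreover
\[
(x_1+ix_2)u_l=\frac{\kappa_l}{\kappa_{l+1}}u_{l+1},\qquad
(x_1-ix_2)u_l=\frac{\kappa_l}{\kappa_{l-1}}(1-x_3^2)u_{l-1}.
\]
Thus $\chi u_{l+k}-U_l(\chi_ge_k)\to0$ for the three functions $\chi=x_3$, $x_1\pm ix_2$. Taking sums and products, we obtain the same for every polynomial $\chi$.

For a polynomial of degree $p$, both vectors involve only degrees within $p+|k|$ of $l$, so (\ref{inter}) follows from (\ref{profile}). For a general $\chi=\sum\chi_p$, the contribution of $\chi_p$ to either term of (\ref{inter}) has norm at most $W(p+|k|)^{1/2}\|\chi_p\|_\infty$. This bound is summable and independent of $l$, so the claim follows.

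If $\chi$ is supported in $\Omega$, the first vector in (\ref{inter}), with the plus sign, is in the range of $\Pi$. If $\chi$ is supported outside $\overline\Omega$, the first vector, with the minus sign, is in the kernel of $\Pi$: its inner product with $C^{1/2}\varphi$ is a multiple of $\langle\chi u_{l+k},\varphi\rangle$, which vanishes for $\varphi\in C_c^\infty(\Omega)$.

The corresponding vectors $c^{\pm1/2}(\chi_ge_k)$ span dense subspaces of $\mathcal E_\pm$. Indeed, given an admissible $a$ supported in $O$ or $O'$, choose $\chi=1$ on $\gamma_g(\supp a)$ by Lemma \ref{cut}(a), write $a=\chi_ga$, and expand the second factor in its Fourier series. Consequently
\[
(1-\Pi)U_ly\to0\quad(y\in\mathcal E_+),\qquad\Pi U_ly\to0\quad(y\in\mathcal E_-).
\]
Apply this to the two components of $e_0$ given by Lemma \ref{split}. This proves the first assertion.

For the second, replace $C$ by $D$, $\Pi$ by $\Pi_g$, and $U_l$ by multiplication by $e_l$. The analogue of (\ref{inter}) then follows directly from (\ref{profile}) and dominated convergence, and the rest of the argument is unchanged.\done

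\begin{theorem}\label{crofton}
For every region and every moderate spectrum, $\I^--J$ and $\I^+-J$ are compact operators on $\ell^2$. If the spectrum is flat, $J-T_A$ is compact as well.
\end{theorem}
\pf Let $\Pi$ and $\I$ be associated with either of $C^\pm$. By Schur's lemma, $P_l=n_l\int u_{l,g}\otimes\overline{u_{l,g}}\,dg$. Therefore
\[
t_{lj}:=\frac{\tr(\Pi P_l\Pi P_j)}{n_l}=\int\|P_j\Pi u_{l,g}\|^2\,dg,\qquad
\I_{lj}=\sqrt{n_l/n_j}\;t_{lj}.
\]
The rows of $t$ and of $J$ have sums at most one. For any two vectors $y,y'$,
\[
\sum_j\big|\,\|P_jy\|^2-\|P_jy'\|^2\big|\le\|y-y'\|(\|y\|+\|y'\|),
\]
and the same inequality holds for Fourier coefficients on $\TT$. We combine it with Lemma \ref{beams} and dominated convergence in $g$. Along a subsequence with profile $c$, the sequences $k\mapsto t_{l,l+k}$ and $k\mapsto J_{l,l+k}$ (extended by zero for $k<-l$) then converge in $\ell^1(\ZZ)$ to the same limit
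\begin{equation}\label{limitrow}
k\mapsto\int|\langle\Pi_g^ce_0,e_k\rangle|^2\,dg .
\end{equation}

Every sequence $l\to\infty$ has such a subsequence. It follows that $\I_{l,l+k}-J_{l,l+k}\to0$ for each $k$, and that
\begin{equation}\label{tail}
\tau_K:=\sup_l\sum_{|j-l|>K}(t_{lj}+J_{lj})\to0\qquad(K\to\infty).
\end{equation}
To see (\ref{tail}), note that a sequence of rows violating it would have $l\to\infty$, since each row is summable, and would then contradict the convergence in $\ell^1$.

The part of $\I-J$ with $|j-l|\le K$ is a band matrix whose entries tend to zero, so it is compact. Both $\I$ and $J$ are symmetric with nonnegative entries. Apply Schur's test to their remaining parts, with the weights $\sqrt{n_l}$ for $\I$ and constant weights for $J$. Each has norm at most $\tau_K$. Hence $\I-J$ is compact.

If $C$ is flat, then $c\equiv1$ and $\Pi_g^c$ is multiplication by $1_{\Omega_g}$. By (\ref{Ahat}), the limit (\ref{limitrow}) is $\hat A$. The same argument now applies to $J-T_A$.\done

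\noindent{\bf Remark} Without flatness, $J$ depends on the spectrum, and $T_A$ is the wrong answer. Say $C$ has period two. Then $D$ only couples antipodal points of $\TT$, so $\Pi_g$ can be computed on each antipodal pair. One finds
\[
\int\|\Pi_ge_l\|^2dg=A(\pi)+2\big(\fs-A(\pi)\big)\frac{C_l}{C_l+C_{l+1}} .
\]
This is the limiting row sum of $J$, whereas that of $T_A$ is $\fs$. The average over two consecutive $l$ is still $\fs$. The next section shows that this is a general phenomenon.

\section{The Sky Fraction Law}

In this section no condition is imposed on $A$.

\begin{theorem}\label{fsky}
Let $\Omega$ be any region and $C$ any moderate spectrum. Let $\beta\ne0$ be a real continuous function supported in $[0,1]$, and put $x_l=\sqrt{n_l}\,\beta((l-L)/\Delta)$. If $\Delta\to\infty$ and $L\ge\Delta$, then
\[
\langle\I^\pm x,x\rangle=(\fs+o(1))\|x\|^2 .
\]
\end{theorem}
\pf We write $C$ for $C^\pm$. Let $I$ be an interval of multipoles whose length tends to infinity. Put $P=\sum_{l\in I}P_l$, and let $N$ be its rank. Let $\sigma_1^2,\dots,\sigma_N^2$ be the eigenvalues of $P\Pi P$ on the range of $P$. By (\ref{tail}),
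\begin{equation}\label{plunge}
\sum_i\sigma_i^2(1-\sigma_i^2)=\|(1-P)\Pi P\|_{\HS}^2=\sum_{l\in I}n_l\sum_{j\notin I}t_{lj}=o(N).
\end{equation}
So all but $o(N)$ of the $\sigma_i$ are within $o(1)$ of $0$ or $1$. We must count those near $1$.

Let $0\le\chi\le1$ be admissible and supported in $\Omega$. The bounded operator $B=C^{1/2}\chi C^{-1/2}$ satisfies $\Pi B=B$, and $PBP$ is similar to $P\chi P$. Let $(\varphi_i)$ be an orthonormal eigenbasis of $P\chi P$. Since $\sum|\varphi_i|^2\equiv N$, Jensen's inequality gives, for $t>0$,
\[
\log\det(1+tPBP)=\sum_i\log\Big(1+t\int\chi|\varphi_i|^2\Big)\ge N\int\log(1+t\chi).
\]
On the other hand $PBP=(P\Pi)(BP)$, so its singular values are at most $\|B\|\sigma_i$. By Weyl's inequality and (\ref{plunge}),
\[
\log\det(1+tPBP)\le\sum_i\log(1+t\|B\|\sigma_i)=\log(1+t\|B\|)\sum_i\sigma_i^2+o(N).
\]
Compare the two bounds and then let $t\to\infty$. We find that $\liminf N^{-1}\sum\sigma_i^2$ is at least the area of $\{\chi>0\}$, and hence at least $\fs$.

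The same argument applies to $1-\Pi$, with $B=C^{-1/2}\chi C^{1/2}$ and $\chi$ supported outside $\overline\Omega$. It gives $\liminf N^{-1}\sum(1-\sigma_i^2)\ge1-\fs$. Therefore
\[
\|\Pi P\Pi\|_{\HS}^2=\sum_i\sigma_i^4=(\fs+o(1))N .
\]
If $P'$ belongs to an interval disjoint from $I$, then $0\le\tr(\Pi P\Pi P')\le\|(1-P)\Pi P\|^2_{\HS}=o(N)$. This proves the theorem when $\beta$ is a step function. Since $0\le\I^\pm\le1$, the general case follows by uniform approximation.\done

\section{Minimax Theorems}

We use the notation (\ref{risk}). In this section $w$ is real, nonzero and finitely supported, and $w_l=0$ for $l<L$, where $L\ge s$. All asymptotic statements are as $L\to\infty$, uniformly in $w$. We shall use repeatedly the fact that $\|Bv\|=o(\|v\|)$ for any fixed compact operator $B$.

\begin{theorem}\label{minimax}
Suppose that $A>0$ and that $C$ is moderate. Then
\[
R(w)=(1+o(1))\,\langle J^{-1}v,v\rangle .
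\]
This risk is attained by quadratic statistics which are exactly unbiased on $\mathfrak F$ and do not depend on $F_E$. After standardization, they converge in law to $N(0,1)$, uniformly over the spectra with $\delta C\le C'\le C$, for each $\delta>0$.
\end{theorem}
\pf By Proposition \ref{lower}, the operators $\I^\pm$ and $J$ are invertible. By Theorem \ref{crofton}, their inverses differ by compact operators. So
\begin{equation}\label{same}
\langle(\I^\pm)^{-1}v,v\rangle=(1+o(1))\langle J^{-1}v,v\rangle\asymp\|v\|^2 .
\end{equation}

{\em Upper bound.} We use only $X=X^-$, and in this part we write $C,C',\I$ for the objects associated with $X^-$. The ratios $C_l'/C_l$, $l\ge s$, are unchanged. For a real symmetric $\Psi\in C_c^\infty(\Omega\times\Omega)$, the statistic $q_\Psi=\langle X\otimes X,\Psi\rangle$ is observable, and
\begin{equation}\label{meanvar}
Eq_\Psi=\langle C',\Psi^\natural\rangle,\qquad
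\operatorname{Var}q_\Psi=2\|C'^{1/2}\Psi C'^{1/2}\|_{\HS}^2\le2\|C^{1/2}\Psi C^{1/2}\|^2_{\HS}.
\end{equation}
Thus $q_\Psi$ is unbiased for $\vartheta_w$ if $\Psi^\natural$ equals
\[
K_w=\sum_l\frac{w_l}{n_lC_l}P_l=2^{-1/2}C^{-1}H_v .
\]

Put $x=\I^{-1}v$ and $Q_0=2^{-1/2}\Pi H_x\Pi$. By (\ref{I}),
\[
Q_0^\natural=2^{-1/2}H_{\I x}=CK_w,\qquad2\|Q_0\|^2_{\HS}=\langle\I^{-1}v,v\rangle .
\]
Given $\eta>0$, the definition of $\Pi$ allows us to choose a real symmetric $\Psi_0\in C_c^\infty(\Omega\times\Omega)$ with $\|C^{1/2}\Psi_0C^{1/2}-Q_0\|_{\HS}\le\eta$. The smooth zonal kernel $K=K_w-\Psi_0^\natural$ then satisfies $\|CK\|_{\HS}\le\eta$. Set $\Psi=\Psi_0+\Psi_K$. By Proposition \ref{lower}(a), we have $\Psi^\natural=K_w$ exactly, and $Q=C^{1/2}\Psi C^{1/2}$ satisfies
\[
\|Q-Q_0\|_{\HS}\le(1+M)\eta .
\]
Taking $\eta=o(\|v\|)$, we obtain the upper bound from (\ref{meanvar}) and (\ref{same}).

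For each fixed $l$ we have $x_l=o(\|v\|)$, and $\|x\|\le M^2\|v\|$. Hence $\sup_l|x_l|/\sqrt{n_l}=o(\|v\|)$, and so the operator norm of $Q$ is $o(\|v\|)$. On the other hand $\|Q\|_{\HS}\ge\|Q^\natural\|_{\HS}=2^{-1/2}\|v\|$. If $\delta C\le C'\le C$, then $q_\Psi-Eq_\Psi$ has the form $\sum\mu_i(Z_i^2-1)$, with independent standard Gaussian $Z_i$, with $\max|\mu_i|\le\|Q\|$, and with $\sum\mu_i^2\ge\delta^2\|Q\|^2_{\HS}$. Lyapunov's theorem gives asymptotic normality.

{\em Lower bound.} This argument does not use $A>0$ until its last step. Take $F_E=0$, and let the observer see $X^+$ on $\Omega$. By (\ref{sandwich}), this can only reduce the risk. Let $x$ be real and finitely supported in $\{l\ge s\}$, with $\langle\I^+x,x\rangle=1$. Put $h_l=x_l\sqrt{2/n_l}$. Fix $T>0$, and suppose that $\eta=T\|h\|_\infty<1$. The spectra
\[
C'=(1-\eta)(1+\epsilon h)\,C,\qquad|\epsilon|\le T,
\]
lie between $0$ and $C$. Along this family $d\vartheta_w/d\epsilon=(1-\eta)\langle v,x\rangle$, and by Lemma \ref{fisher} the Fisher information is at most $(1-\eta)^{-2}$. We apply the van Trees inequality \cite{GL} with the prior density $T^{-1}\cos^2(\pi\epsilon/2T)$, whose information is $\pi^2/T^2$. It gives
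\begin{equation}\label{vt}
R(w)\ge\frac{(1-\eta)^2\langle v,x\rangle^2}{(1-\eta)^{-2}+\pi^2/T^2}.
\end{equation}

Fix $l_0\ge s$. The entries of $(\I^+)^{-1}v$ with $l<l_0$ are $o(\|v\|)$. Delete them, truncate the sequence far out, and normalize. We obtain an $x$ as above, with
\[
\langle v,x\rangle^2=(1+o(1))\langle(\I^+)^{-1}v,v\rangle,\qquad\|h\|_\infty\le M\sqrt{2/n_{l_0}} .
\]
In (\ref{vt}), let $L\to\infty$, then $l_0\to\infty$, and then $T\to\infty$. In view of (\ref{same}), this completes the proof.\done

For flat spectra, both the risk and the estimator can be written down. Put $\tilde v(\theta)=\sum v_le^{il\theta}$. Let $\hat\vartheta_\chi$ be the statistic $q_\Psi$ with $\Psi=\Psi_{K_w}$, formed from $X^-$ as above. This amounts to dividing the empirical correlation function of $\chi X^-$ by $A_\chi$, as proposed in \cite{Sz}.

\begin{theorem}\label{flat}
Suppose that $C$ is flat.\\
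(a) If $A>0$, then
\[
R(w)=(1+o(1))\,\frac1{2\pi}\int_{-\pi}^{\pi}\frac{|\tilde v(\theta)|^2}{A(\theta)}\,d\theta .
\]
(b) If $A>0$ and $\epsilon>0$, then for every $\chi$ as in (\ref{PsiK}) which is sufficiently close to $1_\Omega$ in $L^1$, the maximal risk of $\hat\vartheta_\chi$ is at most $(1+\epsilon+o(1))R(w)$.\\
(c) For every region, (\ref{single}) holds. The limit is finite if and only if $A>0$.
\end{theorem}
\pf (a) The operator $T_AT_{1/A}-1$ is compact, since $T_aT_b-T_{ab}$ has finite rank for trigonometric polynomials $a,b$. By Theorem \ref{crofton}, $J^{-1}-T_{1/A}$ is compact. Now apply Theorem \ref{minimax}.

(b) Again write $C$ for $C^-$. Let $H=CK_w=2^{-1/2}H_v$, and let $Z'$ be the zonal operator with kernel $H/A_\chi$. The function $H(x,\cdot)$ involves only degrees $l\ge L$, and $CA_\chi^{-1}C^{-1}-A_\chi^{-1}$ is compact by Lemma \ref{cut}(b). So in (\ref{factor}) we may replace $CZ$ by $Z'$, with an error $o(\|v\|)$ in Hilbert--Schmidt norm.

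For each fixed $j$ we have $\|P_jZ'\|_{\HS}=o(\|v\|)$. Hence $BZ'$ and $Z'B$ are $o(\|v\|)$ in the same norm, for any compact $B$. By Lemma \ref{cut}(b) again, we may also replace the outer factors in (\ref{factor}) by $\chi$. By (\ref{meanvar}), the maximal risk is therefore
\[
2\|\chi Z'\chi\|^2_{\HS}+o(\|v\|^2)=2\iint H(x,y)^2\,a(d(x,y))\,dx\,dy+o(\|v\|^2),
\]
where $a=A_{\chi^2}/A_\chi^2$.

Now $\sqrt2\,H=\sum v_l\sqrt{n_l}\,\mathcal L_l$. In the orthonormal basis $\sqrt{n_l}\,\mathcal L_l$, multiplication by $\cos\theta$ is a tridiagonal matrix with zero diagonal, whose off-diagonal entries tend to $1/2$. It differs from $T_{\cos\theta}$ by a compact operator. By Weierstrass' theorem, multiplication by $a$ differs from $T_a$ by a compact operator. So the maximal risk is $\langle T_av,v\rangle+o(\|v\|^2)$. Finally, $a\to1/A$ uniformly as $\chi\to1_\Omega$ in $L^1$.

(c) If $A>0$, this is a special case of (a). Suppose that $A$ has a zero. Since $A$ is Lipschitz, $\int d\theta/A=\infty$. Fix a nonzero, finitely supported real sequence $y$ on $\ZZ$, and apply (\ref{vt}) with $x_j$ proportional to $y_{j-l}$. By Theorem \ref{crofton},
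\[
\liminf_{l\to\infty}\frac{n_l}{2}R_l\ge y_0^2\,\Big(\frac1{2\pi}\int_{-\pi}^\pi|\tilde y|^2A\,d\theta\Big)^{-1}.
\]
Let $\tilde y$ approach $1/(A+\epsilon)$ uniformly. Since $A/(A+\epsilon)^2\le1/(A+\epsilon)$, the lower limit is at least $\frac1{2\pi}\int_{-\pi}^\pi d\theta/(A+\epsilon)$. This tends to infinity as $\epsilon\to0$.\done

\noindent{\bf Remark} Suppose in (a) that $\sum|v_{l+1}-v_l|^2=o(\|v\|^2)$. Then $|\tilde v|^2$ concentrates at $\theta=0$, and $R(w)\sim\|v\|^2/\fs$. This applies to a smooth spin wavelet window $f$ when $C$ is flat and $C_l\asymp l^{-\alpha}$. In the notation of \cite{GM}, take $w_l=n_lC_lf^2(a^{2j}\lambda_{ls})$. Then $\vartheta_w$ is the mean of the statistic $\widehat\Gamma_j$ for the field $F_B$, and $\|v\|^2$ is the full-sky variance found in \cite[Proposition 8.2]{GM}. Thus the best possible risk on the masked sphere is that variance divided by $\fs$.

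\section{Missing Distances and Quasianalytic Spectra}

We conclude by showing what happens when our hypotheses fail.

\begin{theorem}\label{gap}
Suppose that $C$ is moderate and that $A$ vanishes on an open subinterval of $(0,\pi)$. Then there is $\delta>0$ with the following property. For every large $l$, there are two fields in $\mathfrak F$ which have the same law on $\Omega$, and whose ratios $C_l'/C_l$ differ by at least $\delta$. In particular $\liminf R_l>0$.
\end{theorem}
\pf Let $\psi\ge0$ be a nonzero, even, admissible function on $\TT$, supported in the given interval and its reflection. Write
\[
\psi(d(x,y))\,P_l(x,y)=\sum_j\rho_jP_j(x,y).
\]
This kernel vanishes on $\Omega\times\Omega$. Only the Fourier coefficients $\hat\psi(k)$ with $|k|\ge|j-l|$ contribute to $\rho_j$. Since $\|P_j(x,\cdot)\|_2=\sqrt{n_j}$, we obtain
\[
|\rho_j|\le\sqrt{n_l/n_j}\sum_{|k|\ge|j-l|}|\hat\psi(k)| .
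\]
Put $h_j=\rho_jC_l^+/C_j^+$. By (\ref{mod}), admissibility, and the inequality $n_l/n_j\le1+2|j-l|$, there is a constant $B$, independent of $l$, such that $|h_j|\le B$ for all $j$. Laplace's asymptotic formula for $\mathcal L_l$ \cite[Theorem 8.21.2]{Sze} gives
\[
h_l=\frac{n_l}2\int_0^\pi\psi(\theta)\,\mathcal L_l(\cos\theta)^2\sin\theta\,d\theta\to\frac1\pi\int_0^\pi\psi\,d\theta>0 .
\]
Let $X^+$ have either of the spectra $\frac12(1\pm h/B)\,C^+$, and let $F=i\,\eth^sX^+$. Both fields belong to $\mathfrak F$. The two covariances of $X^+$ agree on $\Omega\times\Omega$, so the two laws of $F$ agree on $\Omega$. The ratios at $l$ differ by $h_l/B$.\done

For the last result we need Levinson's theorem \cite[chapter VII A]{Koo}. Suppose that $\omega\ge0$ is nondecreasing and that $\sum k^{-2}\omega(k)=\infty$. Then a continuous function on $\TT$ whose Fourier coefficients are $O(e^{-\omega(|k|)})$ cannot vanish on an arc unless it vanishes identically.

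\begin{theorem}\label{qa}
Suppose that $0<C_l\le e^{-\omega(l)}$, where $\omega\ge0$ is nondecreasing and $\sum l^{-2}\omega(l)=\infty$. Then, for every region, $\I^\pm$ is the identity, and $R(w)$ equals its full-sky value for every $w$.
\end{theorem}
\pf We show that $\Pi$ is the identity for each of $C^\pm$. If $\Pi y=0$, the distribution $\varphi=(C^\pm)^{1/2}y$ vanishes on $\Omega$. Convolve it with a smooth zonal function $\rho$ of small support. Then $\rho*\varphi$ vanishes near some point $x_0\in\Omega$, and
\[
\|P_l(\rho*\varphi)\|_\infty=O(l^{-2}e^{-\omega(l)/2}).
\]
The restriction of $\rho*\varphi$ to a great circle therefore has Fourier coefficients $O(e^{-\omega(|k|)/2})$. By Levinson's theorem it vanishes on every great circle through $x_0$, hence everywhere. Letting $\rho$ tend to a point mass, we get $\varphi=0$, and so $y=0$.

It follows that, for each $Y_{lm}$, there are $\varphi_n\in C_c^\infty(\Omega)$ with $\|(C^-)^{1/2}(\varphi_n-Y_{lm})\|\le2^{-n}$. For $l\ge s$ we then have $\langle X^-,\varphi_n\rangle\to b_{ls}a^B_{lm}$ almost surely, for every field in $\mathfrak F$. So the data on $\Omega$ determine $F_B$ on the whole sphere. Since $\mathfrak F$ contains the fields with $F_E=0$, knowledge of $F_E$ does not lower the minimax risk.\done

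\noindent{\bf Remark} Let $W\ge1$ be any nondecreasing submultiplicative sequence for which (\ref{nqa}) fails. The spectrum $C=1/W$ satisfies (\ref{mod}), and Theorem \ref{qa} applies to it. So Theorem \ref{fsky} fails for every region with $\fs<1$. Theorem \ref{crofton} fails whenever a positive proportion of great circles miss $\Omega$, because the row sums of $J$ are then bounded away from one. Condition (\ref{nqa}) is thus exactly the right restriction on $W$. For instance, when $C_l=\exp(-l^a)$, the constant in (\ref{single}) is the harmonic quantity $\frac1\pi\int_0^\pi d\theta/A$ for $0<a<1$, whereas for $a\ge1$ the mask has no effect at all.

\end{document}
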